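\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Random-Order Independent Set of Hyperrectangles:\\
A Constant Ratio Exactly up to Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online {\sc Maximum Independent Set of Hyperrectangles}, $n$ axis-aligned boxes in $\RR^d$ arrive in uniformly random order. Each is accepted or rejected on arrival, and the aim is to accept many pairwise disjoint boxes. Garg, Kar, and Khan obtained a competitive ratio of $O((\log n)^d\log\log n)$ with high probability. With unlimited computation, a general algorithm of Rubinstein achieves $O(\log n)$.

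We show that a constant ratio is possible if and only if $d\le2$. For rectangles, we give a polynomial-time algorithm that accepts $\Omega(\opt)$ rectangles with probability $1-O(e^{-\Omega(\opt)})$. This tail bound is optimal already for intervals. For $d\ge3$, every online algorithm, whatever its running time, has ratio $\Omega(\log\log\log\log n)$. We also obtain ratio $O((\log n)^{d-2})$ with high probability in polynomial time for $d\ge3$, which matches the best known offline approximation.
\end{abstract}

\section{Introduction}

Given a collection $\HH$ of $n$ geometric objects, the maximum independent set problem asks for a largest subcollection of pairwise disjoint objects. We write $\opt(\HH)$, or just $\opt$, for its size. Offline, intervals are handled exactly by a greedy algorithm. Axis-aligned rectangles admit a constant-factor approximation \cite{Mitchell,Galvez}, and for $d$-dimensional hyperrectangles (\emph{boxes}) with $d\geq3$ the best known factor is $O((\log n)^{d-2})$; see \cite{BhoreChan}.

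If the objects arrive online in adversarial order, even intervals force a ratio linear in $n$. In the \emph{random-order model}, the adversary chooses $\HH$, the algorithm is told $n$, and the objects arrive in uniformly random order. Decisions are immediate and final. An algorithm is \emph{$c$-competitive} if $\EE|\alg(\HH)|\ge\opt(\HH)/c-O(1)$ on all inputs, and \emph{strictly} so if the additive term is not needed. Following \cite{GKK}, it is \emph{strongly $c$-competitive} if $\Pr[|\alg(\HH)|\ge\opt(\HH)/c]=1-o(1)$ as $n\to\infty$.

Three earlier results are closest to ours. G\"obel et al.\ \cite{Gobel} achieve a constant ratio in expectation on graphs of bounded inductive independence number. This covers intervals but not rectangles. Garg, Kar, and Khan \cite{GKK} give a strongly $O((\log n)^d\log\log n)$-competitive algorithm for boxes that runs in $O_d(n\log n)$ time. Rubinstein \cite[Theorem 3]{Rubinstein} gives an $O(\log n)$-competitive algorithm for arbitrary unweighted downward-closed constraints, with no restriction on running time; it applies to boxes in every dimension. To our knowledge, no fixed $d\ge2$ had either a constant ratio or a superconstant lower bound.

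\subsection{Our Contributions}

We determine the dimensions in which a constant ratio is possible. The first theorem removes all logarithmic factors on the line and in the plane.

\begin{theorem}\label{thm:plane}
There are constants $c,C>0$ and a polynomial-time random-order algorithm for axis-aligned rectangles that always accepts at least one rectangle and satisfies
\[
\Pr\bigl[\,|\alg|\ge c\cdot\opt\,\bigr]\ \ge\ 1-Ce^{-c\cdot\opt}.
\]
It is strictly $O(1)$-competitive, and strongly $f(n)$-competitive for every $f$ with $f(n)\to\infty$. For intervals, the same holds with running time $O(n\log n)$.
\end{theorem}

The probability bound is optimal up to the constant in the exponent. Proposition~\ref{prop:tail} shows that, for every constant ratio, every algorithm fails with probability $e^{-O(\opt)}$ on some interval instance. It also shows that for $d\le2$, a strongly $f(n)$-competitive algorithm exists \emph{only if} $f(n)\to\infty$. The impossibility of a strongly constant ratio was shown in \cite{GKK} for algorithms that reject an initial constant fraction of the input.

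The difficulty in proving Theorem~\ref{thm:plane} is overfitting: space reserved for a good solution on a sample may contain no future rectangle. We use planar separators to turn a solution on the sample into $\Omega(\opt)$ disjoint regions. Every separator is drawn on a small local grid computed from a sparse subsample. As a result, all the regions together can be described with $\eps\cdot\opt$ bits, and a union bound over descriptions rules out overfitting.

One might hope that the constant ratio extends to every fixed dimension, at least with unlimited computation. It does not.

\begin{theorem}\label{thm:lower}
For every $d\ge3$, every randomized random-order algorithm for $d$-dimensional boxes has competitive ratio $\Omega(\log\log\log\log n)$, regardless of its running time.
\end{theorem}

The hard instance is made of small \emph{bundles} of boxes. An online algorithm obtains, in expectation, at most two boxes from each bundle that it uses. We arrange that few bundles can be used together, while an offline solution can concentrate on bundles that happen to be rich.

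Finally, we improve the efficient algorithms in higher dimensions.

\begin{theorem}\label{thm:boxes}
Fix $d$. For $d$-dimensional boxes there are
\begin{enumerate}
\item[(a)] a strongly $O((\log n)^{d-1})$-competitive $O_d(n\log n)$-time algorithm, if $d\ge2$;
\item[(b)] a strongly $O((\log n)^{d-2})$-competitive polynomial-time algorithm, if $d\ge3$.
\end{enumerate}
\end{theorem}

Part (a) improves the ratio of \cite{GKK} at the same running time. Part (b) matches the offline bound.

\subsection{Further Related Work}

Babaioff, Immorlica, and Kleinberg \cite{BIK} proved an $\Omega(\log n/\log\log n)$ lower bound for general constraints, using mutually exclusive groups of rarely present elements. Our bundles come from their idea. Their conflict graph is complete multipartite with many parts, so it cannot be realized by boxes in a fixed dimension. The weighted problem with general constraints has recently been settled \cite{RS,Zhang}. Boxes in adversarial order are studied in \cite{Advani,DeSingh}.

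Planar separators were used for the offline rectangle problem by Adamaszek and Wiese \cite{AW} and by Chuzhoy and Ene \cite{CE}. Deducing generalization from a short description is the Occam argument of Blumer et al.\ \cite{Occam}, and Rubinstein also controls overfitting by a union bound. Our interval algorithm follows the sampling approach of \cite{Gobel}. Theorem~\ref{thm:boxes} uses the divide-and-conquer of Agarwal, van Kreveld, and Suri \cite{AKS}.

The geometry behind Theorem~\ref{thm:lower} is adapted from Davies \cite{Davies}, who realized a version of Tutte's triangle-free construction by boxes touching a common plane. Tomon \cite{Tomon} recently constructed triangle-free box graphs in $\RR^3$ with sublinear independence number. We need a different property, namely a gap between two kinds of independent sets, and we prove it directly.

\textbf{Organization of the paper.} Section~\ref{sec:prelim} sets up the sampling framework. Section~\ref{sec:intervals} treats intervals. Section~\ref{sec:rect} completes the proofs of Theorems~\ref{thm:plane} and~\ref{thm:boxes}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Open questions are in Section~\ref{sec:conclusion}, and Proposition~\ref{prop:tail} is in the appendix.

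\section{Preliminaries}\label{sec:prelim}

Boxes are closed, may be degenerate, and may be repeated in the input. Logarithms are natural, and $[m]=\{1,\dots,m\}$. All our algorithms accept the last object if they have accepted nothing before it.

To \emph{take a sample}, draw $m\sim\mathrm{Bin}(n,1/2)$ and observe the first $m$ objects without accepting them. Each object then belongs to the sample $S$ independently with probability $1/2$. Given $S$, the remaining objects are in random order, so we can take a second sample from them. We use the Chernoff bound in the form
\begin{equation}\label{eq:chernoff}
\Pr[\mathrm{Bin}(w,1/2)<w/4]\le e^{-w/16}.
\end{equation}
Applied to a fixed optimal solution, it shows that each of $\opt(S)$ and $\opt(\HH\setminus S)$ is at least $\opt(\HH)/4$, except with probability $e^{-\opt(\HH)/16}$.

We need two published results. First, there is a deterministic polynomial-time $10$-approximation for maximum independent set of rectangles \cite{Mitchell}. Second, in an $N$-vertex planar graph with nonnegative vertex weights, one can find in linear time $O(\sqrt N)$ vertices whose removal leaves components of at most $2/3$ of the total weight each \cite{LT}.

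\subsection{Plans}

A \emph{plan} is a collection of pairwise disjoint subsets of space, called \emph{regions}. To \emph{execute} it, accept each arriving object that is contained in a region from which nothing has yet been accepted. The accepted objects are disjoint. Their number, the \emph{yield}, is the number of regions that contain an object of $\HH\setminus S$.

\begin{definition}\label{def:planner}
A \emph{planner} with factor $\rho$ computes from $S$ a plan and an independent set $I\subseteq S$ with $|I|\ge\opt(S)/\rho$. It is \emph{reliable} if there are constants $c,C>0$ such that, for every input $\HH$ and every $K\ge\opt(\HH)$,
\[
\Pr\bigl[\,|I|\ge K/(4\rho)\text{ and the yield is less than }cK\,\bigr]\le Ce^{-cK}.
\]
The planner does not know $K$.
\end{definition}

A reliable planner gives all the guarantees of Theorem~\ref{thm:plane}. Indeed, take $K=\opt$. By \eqref{eq:chernoff}, $|I|\ge K/(4\rho)$ except with probability $e^{-K/16}$, which gives the tail bound after adjusting constants. The strict ratio follows because one object suffices when $\opt$ is bounded. Likewise, one object gives ratio $f(n)$ when $\opt\le f(n)$, and otherwise the failure probability is at most $Ce^{-cf(n)}$.

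\section{Online Algorithms for Intervals}\label{sec:intervals}

Recall the greedy algorithm for a set $S$ of intervals. It starts with $x_0=-\infty$ and lets $x_i$ be the smallest right endpoint of an interval of $S$ contained in $(x_{i-1},\infty)$. It stops after $a=\opt(S)$ steps, and every interval of $S$ contains one of $x_1,\dots,x_a$. We call these the \emph{piercing points} of $S$. Put $x_{a+1}=\infty$, and call the open intervals $(x_{i-1},x_i)$ the \emph{gaps}.

\begin{lemma}\label{lem:scan}
Let $S$ be a sample of a set $\HH$ of intervals. There are independent variables $\gamma_1,\gamma_2,\dots$, with $\Pr[\gamma_i=m]=2^{-m-1}$ for $m\ge0$, such that:
\begin{enumerate}
\item[(i)] for $i\le a$, at least $\gamma_i$ intervals of $\HH\setminus S$ lie in $(x_{i-1},x_i]$;
\item[(ii)] for $i\le a+1$, at most $\gamma_i$ intervals of $\HH$ lie in $(x_{i-1},x_i)$.
\end{enumerate}
\end{lemma}

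\begin{proof}
Scan $\HH$ in order of right endpoints. Examine an interval only if it lies strictly to the right of the last piercing point found. On examining it, toss the coin that decides whether it is in $S$. Heads means that it is, and then its right endpoint is the next piercing point. Continue with dummy tosses after the scan ends.

Let $\gamma_i$ be the number of tails between the $(i-1)$st and $i$th heads. For $i\le a$, the intervals giving these tails lie in $(x_{i-1},x_i]$. For $i\le a+1$, every interval in $(x_{i-1},x_i)$ gives one of these tails.
\end{proof}

\begin{lemma}\label{lem:intervals}
Intervals have a reliable planner with factor $1$. Computing and executing its plan takes $O(n\log n)$ time.
\end{lemma}

\begin{proof}
Let $I$ be the greedy solution on $S$, and use the regions $(x_{i-1},x_i]$ for $i\le a$. If $a\ge K/4$, the yield is at least the number of $i\le\lceil K/4\rceil$ with $\gamma_i\ge1$. By \eqref{eq:chernoff}, this number is less than $K/16$ with probability at most $e^{-K/64}$. The implementation needs one sort and one binary search per arrival.
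\end{proof}

\section{Generalization to Rectangles and Hyperrectangles}\label{sec:rect}

The following lemma completes the proof of Theorem~\ref{thm:plane}.

\begin{lemma}\label{lem:rect}
Rectangles have a reliable planner with factor $\rho=10$. Computing and executing its plan takes polynomial time.
\end{lemma}

\subsection{Separators on a Grid}

A finite set $X\subset\RR$ divides the plane into $2|X|+1$ \emph{columns}: the vertical lines through $X$ and the open strips they determine. A finite set $Y$ similarly defines \emph{rows}. A \emph{cell} is the intersection of a column and a row. Two cells are adjacent if they are consecutive in a row or a column. A \emph{block} is the intersection of a run of consecutive columns with a run of consecutive rows, so it is specified by four indices.

\begin{lemma}\label{lem:walls}
Let $J$ be a set of $r\geq1$ pairwise disjoint rectangles, and let $L\ge1$. Suppose that every open column and every open row contains at most $L$ members of $J$. In polynomial time one can find $O(\sqrt{rL})$ disjoint blocks, called \emph{walls}, with the following properties.
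\begin{enumerate}
\item[(i)] The cells outside the walls form $O(\sqrt{rL})$ connected components, called \emph{rooms}.
\item[(ii)] Each room contains at most $2r/3$ members of $J$.
\item[(iii)] All but $O(L\sqrt{rL})$ members of $J$ are contained in rooms.
\end{enumerate}
\end{lemma}

\begin{proof}
For $R\in J$, let $R^+$ be the block formed by the cells that $R$ meets. If $R$ meets a cell and is contained in neither an open column nor an open row, it contains one of the at most four corners of the cell. Hence each cell lies in at most $2L+4$ of the blocks $R^+$.

Suppose that $R_1^+$ and $R_2^+$ intersect, but neither contains a corner cell of the other. Then, after possibly swapping them, the columns of $R_1^+$ lie strictly between the extreme columns of $R_2^+$, and the rows of $R_2^+$ lie strictly between the extreme rows of $R_1^+$. This forces $R_1$ and $R_2$ to cross, which is impossible. So at most $4r(2L+4)$ pairs of the blocks intersect.

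Now draw each cell as a unit square, so that the grid becomes a rectangular board. Draw the boundary of every $R^+$. Prolong each vertical side in both directions to the next horizontal side or to the border of the board. The drawing has $O(rL)$ vertices, and all its faces are rectangles. It therefore divides the board into $O(rL)$ blocks, which we call \emph{tiles}. Each tile is contained in or disjoint from each $R^+$.

The graph joining tiles that contain adjacent cells is planar. For each $R\in J$, put one unit of weight on a tile inside $R^+$. Let the walls be the $O(\sqrt{rL})$ tiles of a weighted planar separator. A rectangle contained in a room has its weight in that room, which proves (ii). Each wall meets at most $2L+4$ members of $J$. A rectangle that meets no wall lies in one room, since $R^+$ is connected. This proves (iii).

For (i), make the same drawing using only the walls. They are disjoint, so this drawing has $O(\sqrt{rL})$ faces, and each room contains one of them.
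\end{proof}

\subsection{The Planner}

\begin{proof}[Proof of Lemma~\ref{lem:rect}]
Let $i_0$ be a sufficiently large absolute constant, and put $r_0=(3/2)^{i_0}$. The constants hidden in the $O(\cdot)$ notation below do not depend on $i_0$.

\textbf{Algorithm.} Compute a $\rho$-approximate independent set $I$ of $S$. For $W\subseteq\RR^2$, let $I(W)$ be the set of members of $I$ contained in $W$. One \emph{trial} proceeds as follows.
\begin{itemize}
\item \textbf{Marking.} For each $i_0\le i\le\log_{3/2}n$, give each rectangle \emph{mark $i$} independently with probability $p_i=(3/2)^{-i/10}$. The algorithm needs only the marks on $S$. In the analysis we draw marks for all of $\HH$, independently of $S$.
\item \textbf{Splitting.} Process the region $\RR^2$ recursively. To process $W$, let $r=|I(W)|$.
\begin{enumerate}
\item If $r<r_0$, declare $W$ a \emph{small leaf} and stop.
\item Otherwise $W$ has \emph{rank} $i=\lfloor\log_{3/2}r\rfloor$. Take the rectangles of $S$ that have mark $i$ and are contained in $W$. Let $X$ and $Y$ be the piercing points of their projections on the two axes.
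\item Put $L=r^{1/5}$. If an open column or row of this grid contains more than $L$ members of $I(W)$, declare $W$ a \emph{failed leaf} and stop.
\item Otherwise apply Lemma~\ref{lem:walls} to $I(W)$, and process $W\cap U$ for every room $U$.
\end{enumerate}
\end{itemize}
The leaves are disjoint and form the plan of the trial. The trial is \emph{successful} if at least half of the members of $I$ are unmarked and contained in small leaves. Run up to $|I|$ independent trials and output the first successful plan. If there is none, output the empty plan.

Ranks strictly decrease along each branch, by Lemma~\ref{lem:walls}(ii). Thus the recursion has depth $O(\log n)$, and regions of equal rank are disjoint. Containment in a region can be tested on the grids of its ancestors. The running time is therefore polynomial.

\textbf{Analysis.} We show that a trial is likely to succeed, that its plan has a short description, and that such a plan has a large yield.

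\begin{claim}\label{cl:success}
For every fixed $S$, a trial is successful with probability at least $1/2$.
\end{claim}

\begin{proof}[Proof of claim]
The regions of rank $i$ are determined by the marks larger than $i$. Condition on those marks, and consider such a region $W$.

A member of $I(W)$ with mark $i$ lies in no open column or row. The members of $I(W)$ contained in a vertical strip form one of at most $r^2$ nonempty sets, because such a set is determined by its leftmost and rightmost sides. The same holds for horizontal strips. Since $p_i\ge r^{-1/10}$, the region fails with probability at most
\[
2r^2(1-p_i)^L\le 2r^2\exp(-r^{1/10}).
\]
If it does not fail, its walls destroy $O(L\sqrt{rL})=O(r^{4/5})$ members of $I(W)$. So the expected number of members lost at $W$, in either way, is $O(r^{4/5})$.

Summing over the disjoint regions of rank $i$ gives $O(|I|(3/2)^{-i/5})$. The expected number of members of $I$ that are marked or lost is consequently at most
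\[
|I|\sum_{i\ge i_0}\Bigl(p_i+O\bigl((3/2)^{-i/5}\bigr)\Bigr)\le |I|/4
\]
for large $i_0$. Markov's inequality completes the proof.
\end{proof}

Fix $K\ge\opt(\HH)$, and put $\eps=1/(256\rho)$. Let $\mathcal M$ be the set of marked rectangles.

\begin{claim}\label{cl:code}
The plan of a trial can be encoded with at most $\eps K+1$ bits, for a decoder that knows only $S\cap\mathcal M$ and the marks.
\end{claim}

\begin{proof}[Proof of claim]
Traverse the recursion tree in preorder, writing one bit per region to say whether it is split. For a split region $W$, write its rank in unary. The decoder already knows $W$, so it can now compute $X$ and $Y$. Write the number of walls in unary, followed by the four indices of each wall. The decoder then computes the rooms and visits them in a canonical order.

Let $\alpha$ be the optimum of the rectangles of $\HH$ contained in $W$. Rectangles with disjoint projections are disjoint, so $|X|,|Y|\le\alpha$. Including the first bit of each child, the cost at $W$ is $O(r^{3/5}\log(\alpha+2))$ bits. Since $\log(\alpha+2)\le\log r+(\alpha+2)/r$, this is
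\[
O\bigl((r+\alpha)\,r^{-1/3}\bigr).
\]
The regions of rank $i$ are disjoint, so their values of $r$ sum to at most $K$, and so do their values of $\alpha$. Apart from the first bit of the root, the total length is $O\bigl(K\sum_{i\ge i_0}(3/2)^{-i/3}\bigr)$. This is at most $\eps K$ for large $i_0$.
\end{proof}

Call a trial \emph{misleading} if $|I|\ge K/(4\rho)$ and the trial is successful, but its yield is less than $K/(32\rho r_0)$.

\begin{claim}\label{cl:mislead}
Over the choice of $S$ and the marks, a trial is misleading with probability at most $4e^{-\eps K}$.
\end{claim}

\begin{proof}[Proof of claim]
Condition on all the marks and on $S\cap\mathcal M$. This fixes the decoder. The unmarked rectangles still belong to $S$ independently with probability $1/2$.

Put $w=\lceil K/(8\rho)\rceil$. A \emph{witness} for a plan is a set of $w$ unmarked rectangles of $\HH$, each contained in a region, with fewer than $r_0$ in any one region. For every string of length at most $\eps K+1$ that decodes to a plan with a witness, fix one witness. These choices do not depend on $S\setminus\mathcal M$. By \eqref{eq:chernoff}, all the fixed witnesses have at least $w/4$ members outside $S$, except with probability
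\[
2^{\eps K+2}e^{-w/16}\le4e^{-\eps K}.
\]

Suppose this holds. If $|I|\ge K/(4\rho)$ and the trial is successful, then its plan has a witness, namely a subset of $I$. By Claim~\ref{cl:code}, we fixed some witness for this plan. Its members outside $S$ occupy at least $w/(4r_0)$ regions, so the trial is not misleading.
\end{proof}

Given $S$, the trials are independent. By Claim~\ref{cl:success}, trial $\tau$ is reached with conditional probability at most $2^{1-\tau}$. Summing over $\tau$ and using Claim~\ref{cl:mislead}, the output comes from a misleading trial with probability at most $8e^{-\eps K}$. If $|I|\ge K/(4\rho)$, no trial succeeds with probability at most $2^{-K/(4\rho)}$. Hence the planner is reliable.
\end{proof}

\subsection{Extension to Hyperrectangles}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
Let $k=1$ for part (a) and $k=2$ for part (b). We reduce to dimension $k$. Put $K=\opt(\HH)$ and $\Lambda=(\log K)^{d-k}$. We prove that the algorithm accepts $\Omega(K/\Lambda)$ boxes, except with probability $O(e^{-\Omega(K/\Lambda)})$; constants may depend on $d$. This suffices, because one box is enough when $K\le(\log n)^{d-k}$, and otherwise $K$ tends to infinity with $n$. In particular, we may assume that $K$ is large.

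\textbf{Algorithm.} Take a sample $S'$. For each coordinate $j>k$, store the piercing points of the $j$th projections of $S'$ in a balanced search tree. There are at most $K$ such points. We now define classes of boxes from $\HH\setminus S'$, and give each box of a class an \emph{image} in $\RR^k$.

For $j>k$, the \emph{$j$-thin class} consists of the boxes whose $j$th projection lies in a gap. The image of such a box is a point that identifies the gap.

For a box in no thin class, find in each tree the highest node whose point lies in the corresponding projection. These $d-k$ nodes form its \emph{group}, and their depths form its \emph{class}. Boxes of the same class but different groups are disjoint: in a coordinate where their nodes differ, the point at the lowest common ancestor separates them. Boxes of the same group intersect exactly when their projections to the first $k$ coordinates do. Use these projections as images, after moving different groups into disjoint slabs by increasing maps of the first coordinate.

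There are $O(\Lambda)$ classes. Within each class, boxes with disjoint images are disjoint. Take a second sample from $\HH\setminus S'$. Run the planner of Lemma~\ref{lem:intervals} or Lemma~\ref{lem:rect} on the images of each class, and execute the plan of a class with the largest $|I|$.

\textbf{Analysis.} Let $K^*$ be the largest optimum among the image sets. We first show that $K^*=\Omega(K/\Lambda)$, except with probability $O(e^{-\Omega(K)})$.

By \eqref{eq:chernoff}, we may assume that $\HH\setminus S'$ has an independent set of size at least $K/4$. If half of it lies in no thin class, the bound follows by averaging over classes. Otherwise, some thin class has at least $K/(8d)$ boxes.

Put $b=\lfloor\eta K/\log K\rfloor$ for a small constant $\eta>0$. If that thin class occupies at most $b$ gaps, Lemma~\ref{lem:scan}(ii) shows that some $b$ of $\gamma_1,\dots,\gamma_{K+1}$ sum to at least $K/(8d)$. As $\EE(4/3)^{\gamma_i}=3/2$, the probability that this happens in some coordinate is at most
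\[
d\,(K+1)^b(3/2)^b(3/4)^{K/(8d)}=O(e^{-\Omega(K)}).
\]
Otherwise, $K^*>b$, which is also enough.

Now condition on $S'$. Except with probability $e^{-K^*/16}$, the chosen class has $|I|\ge K^*/(4\rho)$. Apply Definition~\ref{def:planner} with parameter $K^*$ to every class. The yield is $\Omega(K^*)$, except with probability $O(\Lambda e^{-\Omega(K^*)})$. Since $\log\Lambda=o(K/\Lambda)$, the claimed bound follows.

Classifying a box takes $O_d(\log n)$ time, and images can be compared lexicographically by group and coordinate. The running times thus follow from those of the planners.
\end{proof}

\section{A Lower Bound in Three Dimensions}\label{sec:lower}

We prove Theorem~\ref{thm:lower} for $d=3$; adding coordinates gives all larger $d$. The vertices of our graph are partitioned into \emph{bundles} of size $g$. An independent set is \emph{rainbow} if it has at most one vertex in each bundle. We show that all rainbow independent sets are small, whereas a random subset of density $1/g$ has a much larger independent set in expectation.

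\subsection{The Construction}

Fix integers $g,T\ge2$, and put $M=T^4g^2$. For $t\le T$ we define a random graph $G_t$ with linearly ordered vertices. It has $t$ \emph{layers}, each consisting of $N_t$ bundles. The graph $G_1$ is one bundle with no edges, so $N_1=1$.

To build $G_{t+1}$, let $R=tgN_t$ be the number of vertices of $G_t$. Create a new layer with one bundle for each string in $P=[R]^M\times[M]$, and order $P$ lexicographically. Thus $N_{t+1}=MR^M$.

For each $\ell\in\{0,\dots,M-1\}$ and each $w\in[R]^\ell$, take $tgR^{M-1-\ell}$ independent copies of $G_t$, and give them \emph{address} $w$. The total number of copies is $q=MtgR^{M-1}$. Since $qN_t=N_{t+1}$, the copies together supply $t$ layers of $N_{t+1}$ bundles each.

In a copy with address $w$, the $i$th vertex independently chooses a uniformly random $p\in P$ with prefix $wi$. It is \emph{attached} to bundle $p$, meaning that it is joined to all $g$ vertices of that bundle. There are no other new edges. The vertices of one copy are attached to distinct bundles, in increasing order.

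The \emph{segment} of $p$ lists the vertices of bundle $p$, followed by the vertices attached to it in any order. Concatenating the segments gives the order on $G_{t+1}$. It agrees with the old order on each copy.

\begin{lemma}\label{lem:realize}
Every outcome of $G_t$ is the intersection graph of boxes in $\RR^3$.
\end{lemma}

\begin{proof}
Identify vertices with their positions in the order. We find vertices $a_v\le v\le b_v$ and intervals $Z_v$ such that the boxes
\[
[v,b_v]\times[a_v,v]\times Z_v
\]
represent $G_t$. For $u<v$, two such boxes meet exactly when
\begin{equation}\label{eq:meet}
v\le b_u,\qquad a_v\le u,\qquad Z_u\cap Z_v\ne\emptyset.
\end{equation}
For $G_1$, take $a_v=b_v=v$ and $Z_v=[0,1]$.

For $G_{t+1}$, translate the intervals $Z_v$ so that different copies use disjoint ranges. For an old vertex $v$, keep the vertex $b_v$, and replace $a_v$ by the first vertex of the segment containing $a_v$. A segment has at most one vertex from each copy, so \eqref{eq:meet} is unchanged within each copy.

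For a new vertex $x$ in bundle $p$, let $a_x=x$, let $b_x$ be the last vertex of the segment of $p$, and let $Z_x$ cover all the ranges. By \eqref{eq:meet}, the box of $x$ meets no box earlier in the order. This applies to every new vertex, so no two new boxes meet. Among later old vertices, $x$ meets exactly those in its segment, which are the vertices attached to $p$.
\end{proof}

\subsection{Rainbow Independent Sets Are Small}

\begin{lemma}\label{lem:rainbow}
Put $\kappa=1+\log(gT)$. In some outcome of $G_T$, every rainbow independent set has size at most $3\kappa N_T$.
\end{lemma}

\begin{proof}
For real $u$, define
\[
F_t(u)=\EE\sum_I e^{u|I|},\qquad \psi(u)=\tfrac12\max(u+\kappa,0)^2,
\]
where $I$ ranges over the rainbow independent sets of $G_t$. We prove by induction that, for all $u$,
\begin{equation}\label{eq:potential}
\log F_t(u)\le N_t\bigl(\psi(u)+2t/T\bigr).
\end{equation}
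For $t=1$ we have $F_1(u)=1+e^{u+\kappa-1}/T$. Its logarithm is at most $\max(u+\kappa-1,0)+1/T\le\psi(u)+1/T$.

For the inductive step, fix the set $A\subseteq P$ of new bundles used by $I$. For a string $w$, let $\delta_w$ be the density of $A$ among the strings of $P$ with prefix $w$. Put $D_w=\sum_{i\in[R]}|\delta_{wi}-\delta_w|$. We first show that
\begin{equation}\label{eq:averages}
\sum_{\text{copies}}N_t\delta_w=|A|,
\qquad
\sum_{\text{copies}}D_w\le N_{t+1}/T,
\end{equation}
where $w$ denotes the address of the copy.

The address of a uniformly random copy has a uniform length in $\{0,\dots,M-1\}$, and is uniform given its length. So the average of $\delta_w$ is $|A|/N_{t+1}$, which gives the first identity. Next, the densities along the successive prefixes of a uniformly random string form a martingale with values in $[0,1]$. Its first $M$ increments have second moments summing to at most $1$. By Cauchy--Schwarz, their average expected absolute value is at most $M^{-1/2}$. Hence the second sum is at most $qR/\sqrt M=tgN_{t+1}/(T^2g)\le N_{t+1}/T$.

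Consider a copy with address $w$, and a set $I'\subseteq[R]$ of its vertices. The probability that none of them is attached to a bundle of $A$ is
\[
\prod_{i\in I'}(1-\delta_{wi})\le\exp(-\delta_w|I'|+D_w).
\]
The attachments are independent of the graph in the copy, and the copies are independent. There are $g^{|A|}$ ways to choose one vertex from each bundle of $A$. Therefore
\[
F_{t+1}(u)\le\sum_{A\subseteq P}(ge^u)^{|A|}\prod_{\text{copies}}e^{D_w}F_t(u-\delta_w).
\]
The derivative $\psi'$ is $1$-Lipschitz and satisfies $\psi'(u)\ge u+\kappa$. Thus, for $\delta\in[0,1]$,
\[
\psi(u-\delta)\le\psi(u)-\delta\psi'(u)+\delta^2/2\le\psi(u)-\delta\bigl(u+\kappa-\tfrac12\bigr).
\]
Using the induction hypothesis and \eqref{eq:averages}, we obtain
\[
F_{t+1}(u)\le\exp\Bigl(N_{t+1}\bigl(\psi(u)+\tfrac{2t+1}{T}\bigr)\Bigr)\sum_{A\subseteq P}\bigl(ge^{1/2-\kappa}\bigr)^{|A|}.
\]
Since $ge^{1/2-\kappa}\le1/T$, the last sum is at most $e^{N_{t+1}/T}$. This proves \eqref{eq:potential}.

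Finally, take $t=T$ and $u=\kappa$. In some outcome, $\sum_Ie^{\kappa|I|}\le\exp(N_T(2\kappa^2+2))$. In that outcome, every $I$ satisfies $|I|\le(2\kappa+2/\kappa)N_T\le3\kappa N_T$, as $\kappa\ge2$.
\end{proof}

\subsection{A Large Offline Solution}

For an integer $J\ge4$, set
\[
g=2^J,\qquad h=4^J,\qquad B=\lceil e^h\rceil,\qquad T=JB.
\]

\begin{lemma}\label{lem:offline}
Fix any outcome of $G_T$, and make each vertex \emph{present} independently with probability $1/g$. The expected independence number of the present vertices is at least $JhN_T/8$.
\end{lemma}

\begin{proof}
Process the layers from $T$ down to $1$, in $J$ stages of $B$ layers each. For stage $j$, put
\[
r_j=2^{J-j},\qquad \delta_j=\frac{h}{8r_jB}.
\]
Initially the present vertices are \emph{available}. In stage $j$, a bundle is \emph{eligible} if it has at least $r_j$ available vertices. We \emph{activate} each eligible bundle using an independent coin, with bias chosen so that the unconditional probability of activation is exactly $\delta_j$. From an activated bundle we select $r_j$ available vertices, and all vertices attached to it become unavailable. The selected vertices form an independent set.

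We must check that such a bias exists. We maintain the following invariant: just before layer $t$ is processed, the vertices of any one copy of $G_t$ are available independently, with a common probability $\theta$. Given the invariant, the top-layer bundles of this copy are activated independently. The vertices of any one subcopy of $G_{t-1}$ are attached to distinct such bundles. So the invariant passes to the subcopy, with probability $\theta(1-\delta_j)$.

Throughout stage $j$, using $1-\delta\ge e^{-2\delta}$ for $\delta\le1/2$, we have
\[
1\ge g\theta\ge\exp\Bigl(-2B\sum_{i\le j}\delta_i\Bigr)\ge\exp\Bigl(-\frac{h}{2r_j}\Bigr).
\]
Write $r=r_j$. Since $r^r\le\exp(J2^J)\le e^{h/4}$, a bundle is eligible with probability at least
\[
\binom gr\theta^r(1-\theta)^{g-r}\ge e^{-1}\Bigl(\frac{g\theta}{r}\Bigr)^r\ge e^{-1-3h/4}\ge he^{-h}\ge\delta_j.
\]
Thus the bias exists. Each stage selects $BN_T\delta_jr_j=hN_T/8$ vertices in expectation.
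\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix the outcome given by Lemma~\ref{lem:rainbow} and its box representation. For our parameters $\kappa\le2h$, so rainbow independent sets have size at most $\beta=6hN_T$.

Let $n\ge|V(G_T)|$. Make each vertex present independently with probability $1/g$. The input contains the box of each present vertex. Each absent vertex is replaced by a copy of one large box that contains all the others, and further copies bring the input size to $n$. By Lemma~\ref{lem:offline}, $\EE[\opt]\ge JhN_T/8$.

Consider any online algorithm. If it accepts a large box, it accepts nothing else. Otherwise, the first vertices it accepts from the various bundles form a rainbow independent set. Hence it uses at most $\beta$ bundles.

For a vertex $v$, let $E_v$ be the event that a vertex of the same bundle is accepted before the arrival of $v$ or of its replacement. The event $E_v$ is independent of whether $v$ is present. Also, at most $g\beta$ of these events occur together. The expected number of accepted vertices that are not the first in their bundle is therefore at most $\frac1g\sum_v\Pr[E_v]\le\beta$. Altogether,
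\[
\EE|\alg|\le2\beta+1\le13hN_T.
\]
Averaging the definition of competitiveness over these inputs shows that the ratio is $\Omega(J)$. The additive constant does not matter, because $hN_T\to\infty$.

It remains to bound the size. Writing $R_t=|V(G_t)|$, we have $R_1=g$ and
\[
R_{t+1}=(t+1)gMR_t^M\le R_t^{2M}.
\]
Thus $\log\log R_T\le T\log(2M)+\log\log g=e^{O(h)}$, and so $\log\log\log\log R_T=O(J)$. For every large $n$ we can therefore choose $J=\Omega(\log\log\log\log n)$ with $R_T\le n$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A constant random-order ratio for boxes exists exactly in dimensions one and two, and there it holds with an optimal exponential tail. We have not determined the rate of growth for fixed $d\ge3$. With unlimited computation it lies between our $\Omega(\log\log\log\log n)$ and Rubinstein's $O(\log n)$. For $d\geq4$, improving the order of the ratio in Theorem~\ref{thm:boxes}(b) would also improve the best offline approximation, and the same is true for $d=3$. Our constant for rectangles is very large, and we claim only polynomial running time. A constant ratio in $O(n\log n)$ time remains open.

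\appendix
\section{Proof of the Tail Lower Bound}

\begin{proposition}\label{prop:tail}
Let $q\geq2$, $b\ge1$, and $n\ge2qb$ be integers. For every random-order algorithm there is an input of $n$ intervals with $\opt=(q+1)b$ such that
\[
\Pr\bigl[\,|\alg|\le2b\,\bigr]\ge\bigl(2^q(2q)!\bigr)^{-b}.
\]
Consequently, for every constant ratio, the failure probability can be $e^{-O(\opt)}$. Moreover, no algorithm is strongly $f(n)$-competitive unless $f(n)\to\infty$.
\end{proposition}

\begin{proof}
We use the usual nested-interval adversary. A \emph{gadget} starts with a window and has $q$ steps. Each step contributes the left and right thirds of the current window as input intervals. After each step but the last, one of the two is chosen as the next window. The optimum of a gadget is $q+1$.

Take $b$ gadgets with disjoint initial windows, and add $n-2qb$ copies of an interval that covers them all. Label the gadget intervals by gadget, step, and side. With probability at least $((2q)!)^{-b}$, the labels of every gadget arrive in order of their steps.

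Fix such an order and the algorithm's coins. Choose the windows adaptively: if the algorithm accepts an interval of the current step, make an accepted interval the next window. It can then accept nothing from later steps of that gadget. So it accepts at most two intervals per gadget, or a single covering interval. Thus at least one of the at most $2^{qb}$ ways to choose all the windows gives $|\alg|\le2b$. Averaging over these choices yields a fixed input with the stated probability.

For a given ratio $c$, take $q\ge2c$, so that $2b<\opt/c$. This proves the first consequence. If $f(n)\le c$ for infinitely many $n$, then $b=1$ gives a failure probability bounded away from zero for all large such $n$.
\end{proof}

\end{document}
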